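\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\indi}{{\bf 1}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof:}}{\strut\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Harnack Inequalities for Switching Jump Diffusions:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
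\maketitle

\begin{abstract}
We determine when the Harnack inequality holds for a regime-switching jump diffusion with continuous, uniformly elliptic diffusion matrices. It holds for each component if and only if, in each regime, exit distributions through long jumps are comparable, with no restriction on the comparison constants. Different components are then all comparable exactly when the switching matrix is irreducible. Under Dini conditions, the criterion becomes an explicit relative Kato condition on the jump kernels. Scale-invariant versions are also characterized. For measurable diffusion matrices a growth restriction is needed, and we find the optimal one, which is of $\log\log$ type.

\bigskip
\noindent{\bf Keywords.} jump diffusion, regime switching, Harnack inequality, relative Kato condition.

\bigskip
\noindent{\bf Mathematics Subject Classification.} 60J60, 60J76, 35B45, 45K05.
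\end{abstract}

\section{Introduction}

Many models in control, finance and biology involve a state that diffuses and jumps under a law selected by a random environment, while the environment changes at rates that depend on the state; see \cite{MY06,YZ10}. The state and the environment together form a switching jump diffusion, whose generator is a weakly coupled system of integro-differential operators. The Harnack inequality for this system is a basic tool in the study of recurrence and ergodicity. Unlike its counterpart for diffusions, it can fail. This paper asks exactly when it holds.

For systems without jumps, Harnack inequalities are due to Chen and Zhao \cite{CZ97}, Arapostathis, Ghosh and Marcus \cite{AGM99}, and Busca and Sirakov \cite{BuS04}. For a single non-local operator we mention Bass and Levin \cite{BL02}, Bass and Kassmann \cite{BK05}, and Foondun \cite{Foondun09}. Switching jump diffusions were treated by Chen, Chen, Tran and Yin \cite[Theorem 4.7]{CCTY}. They assume continuous coefficients and switching rates that are all bounded away from zero. They also assume jump densities that are comparable at scale $r$ up to a factor $\alpha_r\le\kappa r^{-\beta}$. Chen and Meng \cite{CM24} obtained scale-invariant inequalities for systems with H\"older diffusion matrices, jump densities of order less than two satisfying an averaging condition (UJS), and switching rates comparable to constants. More recently \cite{CM26}, they obtained scale-invariant inequalities for one operator with measurable coefficients when $\alpha_r$ is bounded. These works give sufficient conditions. A characterization, by a relative Kato condition, was found by Bogdan and Sztonyk \cite{BS07} for symmetric stable L\'evy processes.

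Our results are the following.
\begin{itemize}
\item[(1)] For continuous diffusion matrices, a condition (J) on the long jumps of the individual regimes is necessary and sufficient for the Harnack inequality (Theorem \ref{T:main}). In particular, the theorem of \cite{CCTY} holds without densities, without any bound on $\alpha_r$, and under plain irreducibility, which is necessary. Theorem \ref{T:scale} characterizes the scale-invariant inequality.
\item[(2)] Under Dini conditions, which cover the class of \cite{CM24}, (J) is equivalent to an inequality between two explicit integrals of the jump kernel (Theorem \ref{T:kato}). It admits singular kernels, such as the uniform distribution on a sphere.
\item[(3)] For measurable diffusion matrices, the Harnack inequality for the system holds if $\int_0^1\log\log\alpha_r\,dr<\infty$ (Theorem \ref{T:meas}). This condition is optimal (Theorem \ref{T:counter}), so continuity cannot be dropped from (1).
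\end{itemize}

The growth bound in \cite{CCTY} comes from an iteration over infinitely many scales, which goes back to \cite{BL02}. For (1) we use a different route. We prove a weak Harnack inequality with an exponent larger than one, by combining the covering argument of Krylov and Safonov \cite{KS80} with perturbation from constant coefficients, in the spirit of \cite{CC95}. We then remove the long jumps and apply, $d+1$ times, $L^p$ estimates of the kind used in \cite{Komatsu,Stroock}. Deducing a Harnack inequality for a system from a weak Harnack inequality and a local upper bound is the scheme of \cite{BuS04}. The condition in (2) is modelled on \cite{BS07}, and the summation in (3) follows Domar's approach \cite{Domar} to Levinson's $\log\log$ theorem.

Section \ref{S:form} sets up the problem, and Section \ref{S:local} contains the local estimates. Results (1), (2) and (3) are proved in Sections \ref{S:harnack}, \ref{S:kato} and \ref{S:meas}. Section \ref{S:rem} records what is left open.

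\section{Formulation}\label{S:form}

Let $\M=\{1,\dots,m\}$ and $B_r=B(0,r)\subset\R^d$. For a function $f$ on $\R^d\times\M$ we write $f_i=f(\cdot,i)$. The norms of $L^p$ and $W^{2,p}$ on the whole space are $\|\cdot\|_p$ and $\|\cdot\|_{2,p}$. Consider
\[
\G f(x,i)=\LL_if_i(x)+\sum_{j\in\M}q_{ij}(x)f_j(x),
\]
where $Q=(q_{ij})$ satisfies $q_{ij}\ge0$ for $i\neq j$ and $\sum_jq_{ij}\le0$, and
\begin{align*}
\LL_iv(x)={}&\sum_{k,l=1}^d a_{kl}(x,i)\partial_{kl}v(x)+b(x,i)\cdot\nabla v(x)\\
&+\int_{\R^d}\big(v(x+z)-v(x)-z\cdot\nabla v(x)\indi_{\{|z|<1\}}\big)\pi_i(x,dz).
\end{align*}
The coefficients $a,b,Q$ are bounded and Borel, $a$ is symmetric, and $\pi_i$ is a Borel kernel. Put $\bar q=\max_{i,j}\|q_{ij}\|_\infty$, $J_i(x,A)=\pi_i(x,A-x)$ and $J\phi(x,i)=\int\phi(w,i)J_i(x,dw)$. We use the following conditions.
\begin{itemize}
\item[(A1)] Each $a(\cdot,i)$ is continuous.
\item[(A2)] $\kappa_0|\xi|^2\le\xi\cdot a(x,i)\xi\le\kappa_0^{-1}|\xi|^2$ for a constant $\kappa_0>0$.
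\item[(A3)] $\pi_i(x,dz)\le\Pi(dz)$ for a measure $\Pi$ on $\R^d\setminus\{0\}$ with $\int(1\wedge|z|^2)\Pi(dz)<\infty$.
\item[(A4)] For each $r\in(0,1]$ there is $\alpha_r\in[e,\infty)$ such that $J_i(x,A)\le\alpha_rJ_i(y,A)$ for all $i$, $x_0$, all $x,y\in B(x_0,r/2)$ and all Borel $A\subset B(x_0,r)^c$.
\end{itemize}
Conditions (A1)--(A3) are in force until Section \ref{S:meas}. Condition (A4), which is weaker than its namesake in \cite{CCTY}, is assumed only where stated.

The martingale problem for $(\LL_i,C_b^2)$ is well posed \cite[Theorem 5.2]{Komatsu}. Let $\P^i_x$ be its solution. The switching process $Y=(X,\Lambda)$, with laws $\P_{x,i}$, is obtained by piecing out \cite{INW}. In regime $i$ it moves according to $\P^i$, switches to regime $j$ at rate $q_{ij}(X_t)$, and is killed at rate $-\sum_jq_{ij}(X_t)$. It solves the martingale problem for $\G$; see \cite[Remark 2.2]{CCTY}. Functions vanish at the cemetery. We write $\tau_V$ for the exit time from $V\times\M$ and $\sigma_A$ for the entrance time of $X$ into $A$. Any statement about $\G$ applies to a single $\LL_i$, by taking $m=1$ and $Q=0$.

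\begin{definition}{\rm
Let $D\subset\R^d$ be open. A Borel function $f:\R^d\times\M\to[0,\infty)$ is {\em $\G$-harmonic} in $D$ if $f(x,i)=\E_{x,i}f(Y_{\tau_V})$ on $V\times\M$ for every open $V\Subset D$. We write $k\to l$ in $D$ if $k\ne l$ and $\{x\in D:q_{kl}(x)>0\}$ has positive Lebesgue measure. Regime $j$ is {\em accessible} from $i$ in $D$ if $j=i$ or a chain of arrows leads from $i$ to $j$. The matrix $Q$ is {\em irreducible} on $D$ if this holds for all $i,j$.}
\end{definition}

\begin{definition}{\rm
Let $H_i(y,r)$ be the least $H\in[1,\infty]$ such that
\begin{equation}\label{e:H}
\P^i_x\big(X_{\tau_{B(y,r)}}\in A\big)\le H\,\P^i_{x'}\big(X_{\tau_{B(y,4r)}}\in A\big)
\end{equation}
for all $x,x'\in B(y,r)$ and all Borel $A\subset B(y,5r)^c$. We introduce the condition
\begin{itemize}
\item[(J)] For every $i$ and $y$, $H_i(y,r)<\infty$ for all sufficiently small $r$.
\end{itemize}}
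\end{definition}

Note that (J) does not involve $Q$. We now collect some standard tools, none of which uses (A1). Below, $B$ is a ball containing the starting point, $T\le\tau_B$ is a stopping time, and $\lambda\ge0$.

If $\phi\ge0$ vanishes near $\ov B\times\M$, the martingale problem and a monotone class argument give the L\'evy system formula
\begin{equation}\label{e:levy}
\E_{x,i}\big[e^{-\lambda T}\phi(Y_T)\big]=\E_{x,i}\int_0^Te^{-\lambda t}J\phi(Y_t)\,dt .
\end{equation}
Testing with a bump function gives, for $r\le1$ and any stopping time $T'$,
\begin{equation}\label{e:exit}
\P_{x,i}(\tau_{B(x,r)}\le T')\le Cr^{-2}\,\E_{x,i}[T'\wedge\tau_{B(x,r)}].
\end{equation}
In particular $\tau_{B(x,r)}>cr^2$ with probability at least $1/2$.

We quote Krylov's estimate for It\^o processes with jumps \cite{AP77,LM76}; see also \cite{MP88,CM26}. If $B$ has radius $r\le r_*$, then
\begin{equation}\label{e:krylov}
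\E_{x,i}\int_0^{\tau_B}|g(X_t)|\,dt\le Cr^2\Big(\frac1{|B|}\int_B|g|^{2d}\Big)^{1/(2d)},
\end{equation}
where $C$ depends only on $d,\kappa_0,r_*$ and on bounds for $b$ and $\int(1\wedge|z|^2)\Pi(dz)$. Let $x_0$ be a Lebesgue density point of a set $A$. Applying \eqref{e:krylov} to $\indi_{A^c}$ and using \eqref{e:exit}, we get for all small $r$
\begin{equation}\label{e:dens}
\E^i_x\int_0^{\tau_{B(x_0,2r)}}e^{-\bar qt}\indi_A(X_t)\,dt\ge cr^2,\qquad x\in B(x_0,r).
\end{equation}

Taylor's formula, Minkowski's inequality and (A3) show that the integral part of $\LL_i$ maps $W^{2,p}$ to $L^p$ with norm at most $C\int(1\wedge|z|^2)\Pi(dz)$. Let $\W(V)$ be the class of bounded Borel functions that are continuous in $V$ and belong to $W^{2,2d}_{\rm loc}(V)$. For $v\in\W(V)$ and $B\Subset V$ we have Dynkin's formula
\begin{equation}\label{e:dynkin}
v(x,i)=\E_{x,i}\big[e^{-\lambda T}v(Y_T)\big]+\E_{x,i}\int_0^Te^{-\lambda t}(\lambda-\G)v(Y_t)\,dt .
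\end{equation}
Indeed, for $v\in W^{2,2d}$ it follows by smooth approximation and \eqref{e:krylov}. In general, take $\chi\in C_c^\infty(V)$ equal to $1$ near $\ov B$ and treat $(1-\chi)v$ by \eqref{e:levy}.

Finally, let $f$ be $\G$-harmonic in $V$ and let $B\Subset V$. The strong Markov property gives $f(x,i)=\E_{x,i}f(Y_T)$. Stopping also at the first switch, we obtain
\begin{equation}\label{e:super}
f_i(x)\ge\E^i_x\big[e^{-\bar qT}f_i(X_T)\big]+\sum_{j\ne i}\E_x^i\int_0^Te^{-\bar qt}(q_{ij}f_j)(X_t)\,dt .
\end{equation}

\begin{remark}\label{R:A4}{\rm
(A4) implies (J), with $H_i(y,r)\le C\alpha_{4r}$ for $r\le1/4$. By \eqref{e:levy} and \eqref{e:krylov}, the left side of \eqref{e:H} is at most $Cr^2\sup_{B(y,r)}J_i(\cdot,A)$. By \eqref{e:levy} and \eqref{e:exit}, the probability on the right is at least $cr^2\inf_{B(y,2r)}J_i(\cdot,A)$.}
\end{remark}

The letters $C$ and $c$ stand for positive constants that may change from line to line. They never depend on the functions being estimated.

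\section{Local Estimates}\label{S:local}

\subsection{Rescaling and $L^p$ Estimates}

The {\em rescaling} of $Y$ at $(x_0,r)$, $r\le1$, is $((X_{r^2t}-x_0)/r,\Lambda_{r^2t})$. Its generator has the same form as $\G$. It has diffusion matrices $a(x_0+rx,i)$, switching matrix $r^2Q(x_0+rx)$, dominating measure $\Pi^{(r)}(A)=r^2\Pi(rA)$, and drift
\[
b^{(r)}(x,i)=rb(x_0+rx,i)-r\int_{r\le|z|<1}z\,\pi_i(x_0+rx,dz).
\]
By dominated convergence, $\|b^{(r)}\|_\infty$ and $\int(1\wedge|z|^2)\Pi^{(r)}(dz)=\int(r^2\wedge|z|^2)\Pi(dz)$ tend to $0$ with $r$.

Call $\G$ {\em $\delta$-flat} if there are constant matrices $a^0(i)$ satisfying (A2) such that
\begin{equation}\label{e:flat}
\|a-a^0\|_\infty\le\delta,\qquad \bar q+\sup_{s\le1}\|b^{(s)}\|_\infty+\int(1\wedge|z|^2)\Pi(dz)\le\delta .
\end{equation}
This property is preserved by rescaling. {\em Flat} will mean $\delta$-flat for a sufficiently small $\delta=\delta(d,m,\kappa_0)<1$, which we decrease finitely many times. For flat operators, constants depend only on $d,m,\kappa_0$ and the radii involved.

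The {\em blow-up} of $\G$ at $(x_0,r)$ is obtained by replacing $a(x,i)$ with its value at the point of $\ov{B(x_0,5r)}$ nearest to $x$, and then rescaling. By localization \cite[Section 4.6]{EK}, the replacement does not change the rescaled process up to and including its exit from $B_5$. The blow-up is flat for $r\le r_0(x_0)$. If $a$ is uniformly continuous, $r_0$ is independent of $x_0$.

Put
\[
Rg=\E\int_0^\infty e^{-t}g(Y_t)\,dt,\quad R_Bg=\E\int_0^{\tau_B}e^{-t}g(Y_t)\,dt,\quad G_Bg=\E\int_0^{\tau_B}g(Y_t)\,dt .
\]
A superscript $i$ refers to $\LL_i$. Define exponents by
\[
p_0=1+\frac1{2d},\qquad \frac1{p_n}=\max\Big(\frac1{p_0}-\frac nd,\frac1{2d}\Big)\quad(1\le n\le d),\qquad p_{d+1}=\infty .
\]
Then $p_d=2d$, and $W^{2,p_n}\subset L^{p_{n+1}}$ for $0\le n\le d$.

\begin{lemma}\label{L:Lp}
Let $\G$ be flat.
\begin{itemize}
\item[\rm(i)] For $p\in[p_0,2d]$ we have $\|v\|_{2,p}\le C\|(1-\G)v\|_p$ on $W^{2,p}$. If $g\in L^p\cap L^{2d}$, then $Rg\in W^{2,p}\cap W^{2,2d}$ and $(1-\G)Rg=g$. In particular $\|Rg\|_\infty\le C\|g\|_{2d}$.
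\item[\rm(ii)] If $g\ge0$ is bounded and vanishes off a ball $B$, then $\|G_Bg\|_{L^p(B)}\le C\|Rg\|_p\le C\|g\|_p$ for $p\in\{p_0,\infty\}$.
\item[\rm(iii)] If $g\ge0$ is bounded and vanishes off $\ov{B(y,s)}$, and $t>s$, then
\[
\|Rg\|_\infty\le C\sup_{\ov{B(y,s)}\times\M}G_{B(y,t)}g .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\G^0$ act on the $i$th component as $\sum a^0_{kl}(i)\partial_{kl}$. Then $1-\G^0:W^{2,p}\to L^p$ is an isomorphism, and
\begin{equation}\label{e:pert}
\|(\G-\G^0)v\|_p\le C\delta\|v\|_{2,p}.
\end{equation}
So $1-\G$ is inverted by a Neumann series, which is the same for $p$ and for $2d$. To identify the inverse with $R$, take $g\ge0$ and let $B\uparrow\R^d$ in \eqref{e:dynkin}, with $\lambda=1$ and $T=\tau_B$.

(ii) Let $u=Rg$. Iterating the resolvent identity $G_B=R_B+G_BR_B$ gives
\[
G_Bg\le\sum_{n=0}^{d+1}R^nu+G_BR^{d+1}u .
\]
By (i), $R$ is bounded on $L^p$ and $\|R^{d+1}u\|_\infty\le C\|u\|_p$. By \eqref{e:krylov}, $G_B1\le C$.

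(iii) By the strong Markov property, $\|Rg\|_\infty$ equals the supremum of $Rg$ over $\ov{B(y,s)}\times\M$. On that set $Rg\le G_{B(y,t)}g+\|Rg\|_\infty\E e^{-\tau_{B(y,t)}}$, and $\E e^{-\tau_{B(y,t)}}\le1-c$ by \eqref{e:exit}.
\end{proof}

For a single operator $\LL$ and $0<\rho\le1$, put
\[
\LL^\rho v(x)=\LL v(x)-\int_{|z|\ge\rho}v(x+z)\pi(x,dz).
\]

\begin{lemma}\label{L:int}
If $\LL$ is flat, $p\in[p_0,2d]$ and $v\in\W(B(y,t+2\rho))$, then
\[
\|v\|_{W^{2,p}(B(y,t))}\le C\big(\|\LL^\rho v\|_{L^p(B(y,t+\rho))}+\|v\|_{L^p(B(y,t+2\rho))}\big).
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B(y,t+\rho))$ with $0\le\chi\le1$ and $\chi=1$ on $B(y,t)$. Write $B'=B(y,t+2\rho)$ and $\Delta_zu(x)=u(x+z)-u(x)$. By the product rule,
\[
\LL^\rho(\chi^2v)-\chi^2\LL^\rho v=\beta v+4\chi\nabla\chi\cdot a\nabla v+\int_{|z|<\rho}\Delta_z(\chi^2)\,\Delta_zv\;\pi(x,dz),
\]
where $\beta$ is bounded and vanishes off $B'$. The integrand equals
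\[
2\Delta_z\chi\,\Delta_z(\chi v)-(\Delta_z\chi)^2\big(v(x+z)+v(x)\big),
\]
and it vanishes unless both $x$ and $x+z$ lie in $B'$. Moreover, $\LL-\LL^\rho$ is bounded on $L^p$. Hence (A3), Minkowski's inequality and Lemma \ref{L:Lp}(i) give
\[
\|\chi^2v\|_{2,p}\le C\big(\|\chi^2\LL^\rho v\|_p+\|\chi\nabla v\|_p+\|v\|_{L^p(B')}\big).
\]
For small $\e$, cover $\{\chi>0\}$ with bounded overlap by balls $B(x,\e\chi(x))$. On each of them $\chi$ is comparable to $\chi(x)$. The interpolation inequality on these balls yields
\[
\|\chi\nabla v\|_p\le C\e\|\chi^2\nabla^2v\|_p+C\e^{-1}\|v\|_{L^p(B')}.
\]
Since $\chi^2|\nabla^2v|\le|\nabla^2(\chi^2v)|+C\chi|\nabla v|+C|v|\indi_{B'}$, the gradient term is absorbed when $\e$ is small.
\end{proof}

\begin{proposition}\label{P:reg}
If $\G$ is flat and $f$ is bounded and $\G$-harmonic in $V$, then $f\in\W(V)$ and $\G f=0$ a.e.\ in $V$.
\end{proposition}

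\begin{proof}
Fix a ball $B\Subset V$. For $\lambda\ge1$ let $v_\lambda=\E\int_0^\infty\lambda e^{-\lambda t}(\indi_Bf)(Y_t)\,dt$. By Lemma \ref{L:Lp}(i), applied after rescaling by $\lambda^{-1/2}$, we have $v_\lambda\in W^{2,2d}$ and $\G v_\lambda=\lambda(v_\lambda-\indi_Bf)$. Also $|v_\lambda|\le\|f\|_\infty$. Since $f=\E f(Y_{t\wedge\tau_B})$ in $B$, \eqref{e:exit} gives
\[
\lambda|v_\lambda-f|\le2\|f\|_\infty\int_0^\infty\lambda^2e^{-\lambda t}\,\P(\tau_B\le t)\,dt\le C\|f\|_\infty
\]
on compact subsets of $B$. By Lemma \ref{L:int}, the $v_\lambda$ are bounded in $W^{2,2d}_{\rm loc}(B)$. They converge locally uniformly to $f$, so $f\in\W(V)$.

Now \eqref{e:dynkin} gives $\E\int_0^T\G f(Y_t)\,dt=0$ for all stopping times $T\le\tau_B$. Thus $\int_0^{t\wedge\tau_B}\G f(Y_s)\,ds$ is a continuous martingale of finite variation, and it vanishes. By \eqref{e:dens}, $\G f=0$ a.e.\ in $B$.
\end{proof}

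\subsection{Weak Harnack Inequality}

Here we consider a single operator $\LL$. A bounded Borel function $v\ge0$ is {\em $1$-superharmonic} in $V$ if $v(x)\ge\E_x[e^{-T}v(X_T)]$ for all balls $B\Subset V$, all $x\in B$ and all stopping times $T\le\tau_B$. This property survives rescaling. It holds for the components of a bounded $\G$-harmonic function when $\bar q\le1$, by \eqref{e:super}. It also holds if $0\le v\in\W(V)$ and $\LL v\le v$. In that case \eqref{e:dynkin} further gives
\begin{equation}\label{e:star}
\E_xv(X_{\tau_B})\le v(x)+G_Bv(x).
\end{equation}

\begin{proposition}\label{P:WH}
Let $\LL$ be flat and $0<s<t$. If $v$ is $1$-superharmonic in $B_t$, then
\[
\|v\|_{L^{p_0}(B_s)}\le C\inf_{B_s}v .
\]
\end{proposition}

\begin{proof}
{\em Step 1.} Let $A\subset B_1$ be compact and $u=(1-\G^0)^{-1}\indi_A$. The kernel of $(1-\G^0)^{-1}$ is bounded below on $B_2$ and tends to zero at infinity. So there are $c_0>0$ and $L\ge2$, depending only on $d,\kappa_0$, such that $u\ge2c_0|A|$ on $B_1$ and $u\le c_0|A|$ off $B_L$. Apply \eqref{e:dynkin} to $u$ in $B_L$. With \eqref{e:pert} and Lemma \ref{L:Lp}(i), this gives
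\[
R_{B_L}\indi_A\ge c_0|A|-C\delta|A|^{1/(2d)}\quad\text{on }B_1 .
\]
On the other hand, the strong Markov property gives
\[
R_{B_L}\indi_A(x)\le C|A|^{1/(2d)}\,\E_x[e^{-\sigma_A};\sigma_A<\tau_{B_L}].
\]
Therefore, if $\delta$ is small in terms of $|A|$,
\begin{equation}\label{e:hit}
\E_x[e^{-\sigma_A};\sigma_A<\tau_{B_L}]\ge c|A|^{1-1/(2d)},\qquad x\in B_1,
\end{equation}
with $c$ independent of $|A|$.

{\em Step 2.} Let $I_0$ be a cube of side $\ell_0\le d^{-1/2}$ such that the concentric closed ball of radius $L\sqrt d\,\ell_0$ lies in $B_t$. Let $I$ be a dyadic subcube of side $\ell$, and suppose that $|\{v>h\}\cap I|>\eta|I|$. Choose a compact subset of $\{v>h\}\cap I$ of measure $\eta|I|$, rescale by $\sqrt d\,\ell$ about the center of $I$, and apply \eqref{e:hit}. For $\delta\le\delta(\eta)$ we obtain
\begin{equation}\label{e:cube}
v\ge2\gamma h\ \text{ on }I,\qquad\text{where }\gamma=c_1\eta^{1-1/(2d)}<1
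\end{equation}
and $c_1$ does not depend on $\eta$. Since $p_0(1-\frac1{2d})<1$, we can fix $\eta$ so that $2^d\eta\gamma^{-p_0}\le1/2$. We then fix $\delta$.

Let $M>\inf_{I_0}v$ and $\mu(h)=|\{v>h\}\cap I_0|$. If $h\ge M/\gamma$, then $\mu(h)\le\eta|I_0|$ by \eqref{e:cube}. The maximal dyadic subcubes in which $\{v>h\}$ has density greater than $\eta$ cover almost all of $\{v>h\}\cap I_0$. In each of them the density is at most $2^d\eta$, and $v>\gamma h$ by \eqref{e:cube}. Hence $\mu(h)\le2^d\eta\,\mu(\gamma h)$, and so $\mu(M\gamma^{-n})\le(2^d\eta)^n|I_0|$. Summing over $n$ gives $\|v\|_{L^{p_0}(I_0)}\le C\inf_{I_0}v$.

{\em Step 3.} By Step 2, the infima of $v$ over two overlapping cubes of this kind are comparable. A finite connected cover of $\ov B_s$ by such cubes finishes the proof.
\end{proof}

\section{Harnack Inequality}\label{S:harnack}

Set $\rho=1/(4d+4)$. The first proposition bounds a supremum using only finitely many instances of \eqref{e:H}. This is why no growth condition is needed.

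\begin{proposition}\label{P:sup}
Let $S\subset\M$ and let $\LL_k$, $k\in S$, be flat. Suppose that $\ov B_{3/2}$ is covered by finitely many balls $B(y_n,s_n/2)$, with $y_n\in\ov B_{3/2}$, $s_n\le\rho/6$, and $H_k(y_n,s_n)\le H<\infty$ for all $k\in S$. Let $0\le v_k\in\W(B_2)$ satisfy
\[
-N\sum_{l\in S}v_l\le\LL_kv_k\le v_k\quad\text{a.e.\ in }B_2,\qquad k\in S.
\]
Then, with $C$ depending only on $d,m,\kappa_0,N$ and the cover,
\begin{equation}\label{e:sum}
\max_{k\in S}\sup_{B_1}v_k\le CH\sum_{l\in S}\inf_{B_1}v_l .
\end{equation}
\end{proposition}

\begin{proof}
Let $M=\sum_l\inf_{B_1}v_l$. Proposition \ref{P:WH} gives $\|v_k\|_{L^{p_0}(B_{7/4})}\le CM$. Define
\[
F_k(x)=\indi_{B_{3/2}}(x)\int_{|z|\ge\rho}v_k(x+z)\pi_k(x,dz),\qquad h_k=R^kF_k .
\]
The function $F_k$ is bounded, so $h_k\in W^{2,2d}$. We claim that $\|h_k\|_\infty\le CHM$.

Fix $(y,s)=(y_n,s_n)$ and let $\phi=v_k\indi_{B(y,5s)^c}$. On $B(y,s)$ we have $F_k\le J\phi$, because $\rho\ge6s$. For $x,x'\in B(y,s)$, \eqref{e:levy}, \eqref{e:H} and \eqref{e:star} give
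\[
G^k_{B(y,s)}F_k(x)\le\E^k_x\phi(X_{\tau_{B(y,s)}})\le H\,\E^k_{x'}\phi(X_{\tau_{B(y,4s)}})\le H\big(v_k+G^k_{B(y,4s)}v_k\big)(x').
\]
Average over $x'$. Since $B(y,4s)\subset B_{7/4}$, Lemma \ref{L:Lp}(ii) bounds the average by $CHM$. Lemma \ref{L:Lp}(iii) then gives $\|R^k(\indi_{B(y,s/2)}F_k)\|_\infty\le CHM$. Summing over the cover proves the claim.

Put $w_k=v_k-h_k$ and $|w|=\sum_k|w_k|$. We have $\LL_kh_k=h_k-F_k$, and $\LL_k^\rho v_k=\LL_kv_k-F_k$ in $B_{3/2}$. So $F_k$ cancels, and in $B_{3/2}$
\[
\LL_k^\rho w_k=\LL_kv_k-h_k+\int_{|z|\ge\rho}h_k(\cdot+z)\pi_k(\cdot,dz).
\]
Consequently $|\LL_k^\rho w_k|\le C(|w|+HM)$ there. Let $t_n=3/2-2n\rho$, so that $t_{d+1}=1$. Lemma \ref{L:int} and the Sobolev embedding give
\[
\|w\|_{L^{p_{n+1}}(B_{t_{n+1}})}\le C\big(\|w\|_{L^{p_n}(B_{t_n})}+HM\big),\qquad0\le n\le d .
\]
As $\|w\|_{L^{p_0}(B_{3/2})}\le CHM$, we conclude that $\sup_{B_1}|w|\le CHM$. This and the claim prove \eqref{e:sum}.
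\end{proof}

The next proposition goes in the opposite direction.

\begin{proposition}\label{P:nec}
Let $\G$ be flat and $i\in\M$. Suppose that $\sup_{B_1}f_i\le C_0\inf_{B_1}f_i$ for every bounded $f$ that is $\G$-harmonic in $B_3$. Then $H_i(0,1)\le CC_0$.
\end{proposition}

\begin{proof}
For Borel $A\subset B_5^c$ let
\[
f(x,k)=\P_{x,k}(Y_{\tau_{B_3}}\in A\times\{i\}),\qquad h(x)=\P^i_x(X_{\tau_{B_4}}\in A).
\]
By Proposition \ref{P:reg}, $\LL_if_i\le f_i$ in $B_3$ and $\LL_ih=0$ in $B_4$. Since $f_i=1$ on $A$, \eqref{e:star} gives
\[
\P^i_x(X_{\tau_{B_1}}\in A)\le C\sup_{B_1}f_i\le CC_0\inf_{B_1}f_i,\qquad x\in B_1 .
\]
The function $\tilde h(x,k)=h(x)\indi_{\{k=i\}}$ dominates $\indi_{A\times\{i\}}$ and satisfies $\G\tilde h(x,k)=q_{ki}(x)h(x)$ in $B_4$. By \eqref{e:dynkin}, in $B_3$,
\[
f\le\E\,\tilde h(Y_{\tau_{B_3}})\le\tilde h+G_{B_3}|\G\tilde h| .
\]
Lemma \ref{L:Lp}(ii) and Proposition \ref{P:WH} now yield $\inf_{B_1}f_i\le C\|h\|_{L^{p_0}(B_3)}\le C\inf_{B_1}h$.
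\end{proof}

\begin{theorem}\label{T:main}
Assume {\rm(A1)--(A3)}. The following are equivalent.
\begin{itemize}
\item[\rm(a)] Condition {\rm(J)} holds.
\item[\rm(b)] For every bounded connected open set $D$ and every compact $\K\subset D$ there is $C$ such that every nonnegative $f$ that is $\G$-harmonic in $D$ satisfies
\begin{equation}\label{e:harnack}
f(x,j)\le Cf(y,i),\qquad x,y\in\K,
\end{equation}
whenever $j$ is accessible from $i$ in $D$.
\item[\rm(c)] Statement {\rm(b)} holds for $j=i$.
\end{itemize}
If $j$ is not accessible from $i$ in $D$, some bounded $\G$-harmonic function has $f_i=0$ and $f_j>0$ in $D$. Thus, under {\rm(J)}, and in particular under {\rm(A4)}, inequality \eqref{e:harnack} holds for all $i,j$ if and only if $Q$ is irreducible on $D$.
\end{theorem}

\begin{proof}
Clearly (b) implies (c). Proposition \ref{P:nec}, applied to the blow-up at $(y,r)$, shows that (c) implies (a).

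Assume (a). Choose a connected open $D'\Subset D$ that contains $\K$ and has the same arrows as $D$. The bounded functions $\E[(f\wedge n)(Y_{\tau_{D'}})]$ are $\G$-harmonic in $D'$ and increase to $f$ there. We may therefore assume that $f$ is bounded.

{\em Step 1.} Apply Proposition \ref{P:WH} to blow-ups. Every point of $D$ is then the center of a ball $B$ such that $\inf_{B'}f_k\le C\inf_Bf_k$ for each ball $B'\subset B$, with $C$ depending on $B'$. By connectedness and compactness, the infima of $f_k$ over any two balls with closures in $D$ are comparable. Let $M_k$ be the infimum over one fixed ball.

{\em Step 2.} Suppose $k\to l$ in $D$. For some $\kappa>0$, the set $\{q_{kl}>\kappa\}$ has a density point $x_0\in D$. By \eqref{e:super} and \eqref{e:dens}, for a small fixed $r$,
\[
\inf_{B(x_0,r)}f_k\ge c\kappa r^2\inf_{B(x_0,2r)}f_l .
\]
Hence $M_l\le CM_k$. If $S$ is the set of regimes accessible from $i$, it follows that $M_l\le CM_i$ for all $l\in S$.

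{\em Step 3.} Let $x_0\in\K$, and pass to a flat blow-up at $(x_0,r)$ with $B(x_0,2r)\Subset D$. For $k\in S$ and $l\notin S$ we have $q_{kl}=0$ a.e.\ in $D$. So, by Proposition \ref{P:reg}, the functions $f_k$, $k\in S$, satisfy the inequalities of Proposition \ref{P:sup} with $N=1$. Condition (J) and compactness provide the required cover, independently of $f$. By \eqref{e:sum} and Steps 1 and 2,
\[
\sup_{B(x_0,r)}f_j\le C\sum_{l\in S}M_l\le CM_i,\qquad j\in S .
\]
Finitely many such balls cover $\K$, and $M_i\le C\inf_\K f_i$ by Step 1. This proves (b).

Finally, let $j\notin S$ and take $f(x,k)=\P_{x,k}(Y_{\tau_D}\in D^c\times\{j\})$. By \eqref{e:krylov}, the process started in $S$ makes no switch out of $S$ while it is in $D$. Hence $f_i=0$ in $D$, whereas $f_j(x)\ge\E^j_xe^{-\bar q\tau_D}>0$.
\end{proof}

Let $n(i,j)$ be the least number of arrows leading from $i$ to $j$ in $\R^d$, with $n(i,i)=0$.

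\begin{theorem}\label{T:scale}
Assume {\rm(A1)--(A3)}, with $a$ uniformly continuous. Assume that each $q_{kl}$, $k\ne l$, is either identically zero or bounded below by a positive constant. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\sup\{H_i(y,r):i\in\M,\ y\in\R^d,\ r\le r_1\}<\infty$ for some $r_1>0$.
\item[\rm(b)] There are $C$ and $r_1>0$ such that, for all $x_0$, all $r\le r_1$ and all nonnegative $f$ that are $\G$-harmonic in $B(x_0,3r)$,
\[
f(x,j)\le Cr^{-2n(i,j)}f(y,i)\qquad\text{for }x,y\in B(x_0,r)\text{ and }n(i,j)<\infty .
\]
\item[\rm(c)] Statement {\rm(b)} holds for $j=i$.
\end{itemize}
The exponent $2n(i,j)$ cannot be decreased.
\end{theorem}

\begin{proof}
As before, (b) implies (c), and (c) implies (a) by Proposition \ref{P:nec}.

Assume (a) and blow up at $(x_0,r)$. By truncation we may take $f$ bounded and harmonic in $B_2$. Let $S=\{k:n(i,k)<\infty\}$ and $v_k=r^{2n(i,k)}f_k$. The rescaled rates are $r^2q_{kl}$, and $n(i,l)\le n(i,k)+1$ whenever $k\to l$. Hence the $v_k$ satisfy the inequalities of Proposition \ref{P:sup} with $N=\bar q$, the bound for the original rates. Using one fixed cover, we get \eqref{e:sum} uniformly in $x_0$ and $r$.

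If $k\to l$, then \eqref{e:super}, \eqref{e:exit} and Proposition \ref{P:WH} give
\[
\inf_{B_1}f_k\ge cr^2\inf_{B_{3/2}}f_l\ge cr^2\inf_{B_1}f_l .
\]
Therefore $\inf_{B_1}v_l\le C\inf_{B_1}f_i$ for all $l\in S$, and (b) follows.

For the last assertion, let $B=B(x_0,3r)$ and $f=\P(Y_{\tau_B}\in B^c\times\{j\})$. From any starting point in $B$, the probability of a switch or of killing before leaving $B$ is at most $Cr^2$, by \eqref{e:krylov}. So in $B$ we have $f_j\ge1-Cr^2$ and $f_i\le(Cr^2)^{n(i,j)}$.
\end{proof}

\section{Relative Kato Condition}\label{S:kato}

We now express (J) directly through the jump kernels. Let $\omega$ be the modulus of continuity of $a$, and assume
\begin{itemize}
\item[(D)] $\displaystyle\int_0^1\frac{\omega(t)}t\,dt+\int_{|z|<1}|z|^2\log\frac1{|z|}\,\Pi(dz)<\infty$.
\end{itemize}
For $|x|\le2$, let $\Gamma(x)$ be $|x|^{2-d}$ if $d\ge3$, $\log(4/|x|)$ if $d=2$, and $1$ if $d=1$. Let $K_i(y,r)$ be the least $K\in[1,\infty]$ such that
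\begin{equation}\label{e:K}
\int_{B(y,r)}\Gamma\Big(\frac{x-w}r\Big)J_i(w,A)\,dw\le K\int_{B(y,3r)}J_i(w,A)\,dw
\end{equation}
for all $x\in B(y,r)$ and all Borel $A\subset B(y,5r)^c$.

The quantity in (D) does not increase under rescaling, and for the blow-up at $(y,r)$ it tends to zero with $r$, uniformly in $y$. In this section, flatness includes the requirement that it is at most $\delta$. Put
\[
\mathcal N(g)=\sup_{x\in\ov B_1}\int_{B_1}\Gamma(x-w)g(w)\,dw .
\]

\begin{lemma}\label{L:dini}
Let $\LL$ be flat, and let $g\ge0$ be bounded with compact support. Then $\|Rg\|_{p_0}\le C\|g\|_1$. There is $L'=L'(d,\kappa_0)\ge2$ such that, if $g$ vanishes off $B_1$,
\[
c\,\mathcal N(g)\le\|Rg\|_\infty\le C\mathcal N(g),\qquad\int_{B_1}R_{B_{L'}}g\ge c\|g\|_1 .
\]
\end{lemma}

\begin{proof}
We use Levi's parametrix. Let $p^w_t$ be the heat kernel of the constant coefficient operator $\sum a_{kl}(w)\partial_{kl}$. For $\e\ge0$ set
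\[
U^w_\e=\int_\e^\infty e^{-t}p_t^w\,dt,\qquad P_\e g(x)=\int U^w_\e(x-w)g(w)\,dw .
\]
For $n\le2$ we have $|\nabla^np^w_t(x)|\le Ct^{-(d+n)/2}e^{-c|x|^2/t}$. Hence $U_0^w\le\ov U$ for a radially decreasing $\ov U\in L^{p_0}$ that tends to zero at infinity. On $\ov B_2$, both $U^w_0$ and $\ov U$ are comparable to $\Gamma$.

For $\e>0$ we have $P_\e g\in C_b^2$ and $(1-\LL)P_\e g=g_\e-E_\e$, where
\[
g_\e(x)=e^{-\e}\int p^w_\e(x-w)g(w)\,dw,\qquad|E_\e|\le k*g,\qquad k=\int_0^\infty e^{-t}k_t\,dt,
\]
and
\begin{align*}
k_t(x)={}&C\omega(|x|)\sup_w|\nabla^2p_t^w(x)|+\delta\sup_w|\nabla p^w_t(x)|\\
&+\int\sup_w\big|p^w_t(x+z)-p^w_t(x)-z\cdot\nabla p^w_t(x)\indi_{\{|z|<1\}}\big|\,\Pi(dz).
\end{align*}
The Gaussian bounds and Taylor's formula give
\[
\|k_t\|_1\le\frac Ct\int\omega(\sqrt t\,|x|)e^{-c|x|^2}dx+\frac{C\delta}{\sqrt t}+C\int_{|z|<1}\Big(\frac{|z|^2}t\wedge\frac{|z|}{\sqrt t}\Big)\Pi(dz)+C\delta .
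\]
After integration against $e^{-t}dt$, the first term contributes at most $C\int_0^1\omega(t)t^{-1}dt+C\sup\omega$. The third contributes at most $C\int_{|z|<1}|z|^2\log(e/|z|)\Pi(dz)$. Therefore $\|k\|_1\le C\delta$.

Since $a$ is continuous, $g_\e\to g$ in $L^{2d}$. Apply \eqref{e:dynkin} to $P_\e g$, in $\R^d$ and in a ball $B$, and let $\e\to0$. We obtain
\begin{equation}\label{e:param}
|Rg-P_0g|\le R(k*g),\qquad P_0g\le R_Bg+R(k*g)+\sup_{B^c}P_0g\quad\text{in }B.
\end{equation}
For $p\in\{p_0,\infty\}$ let $\Theta_p=\sup_z\|R[g(\cdot-z)]\|_p$, which is finite by Lemma \ref{L:Lp}. By Minkowski's inequality, $\|R(k*g)\|_p\le\|k\|_1\Theta_p$, and the same bound holds for every translate of $g$. The first part of \eqref{e:param}, applied to the translates, gives $\Theta_p\le\|\ov U*g\|_p+C\delta\,\Theta_p$. Hence
\begin{equation}\label{e:theta}
\|Rg\|_p\le2\|\ov U*g\|_p,\qquad\|R(k*g)\|_p\le C\delta\|\ov U*g\|_p .
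\end{equation}
Since $\|\ov U*g\|_{p_0}\le C\|g\|_1$, the first assertion follows.

Let $g$ vanish off $B_1$. Projection onto $\ov B_1$ decreases distances to points of $B_1$, so $\|\ov U*g\|_\infty\le C\mathcal N(g)$. Also $\sup P_0g\ge c\,\mathcal N(g)$. With \eqref{e:param} and \eqref{e:theta}, this gives the two-sided bound when $\delta$ is small. Finally, integrate the second part of \eqref{e:param} over $B_1$, with $B=B_{L'}$:
\[
c\|g\|_1\le\int_{B_1}R_{B_{L'}}g+C\Big(\delta+\sup_{|x|\ge L'-1}\ov U(x)\Big)\|g\|_1 .
\]
It remains to take $L'$ large and $\delta$ small.
\end{proof}

\begin{theorem}\label{T:kato}
Assume {\rm(A1)--(A3)} and {\rm(D)}. The statements of Theorem \ref{T:main} hold if and only if, for every $i$ and $y$, $K_i(y,r)<\infty$ for all sufficiently small $r$. Under its hypothesis on $Q$, the statements of Theorem \ref{T:scale} hold if and only if $K_i(y,r)$ is bounded uniformly in $i$, $y$ and small $r$.
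\end{theorem}

\begin{proof}
Pass to the blow-up of $\LL_i$ at $(y,r)$. Let $A\subset B_5^c$ and $g=J_i(\cdot,A)$, which is bounded on $B_4$. For $t\le4$, the function $h_t(x)=\P^i_x(X_{\tau_{B_t}}\in A)$ is $\LL_i$-harmonic in $B_t$. It equals $G_{B_t}g$ there, by \eqref{e:levy}.

{\em Sufficiency.} By Lemmas \ref{L:Lp}(ii) and \ref{L:dini},
\[
\sup_{B_1}h_1\le C\mathcal N(g)\le CK_i(y,r)\int_{B_3}g .
\]
Cover $\ov B_3$ by finitely many balls $B(y_n,s)$ with $y_n\in\ov B_3$ and $s=1/(2L')$. Rescaling at $(y_n,s)$ and using the last bound of Lemma \ref{L:dini}, we get $\int_{B(y_n,s)}g\le C\int_{B(y_n,s)}h_4$. By Proposition \ref{P:WH},
\[
\int_{B_3}g\le C\|h_4\|_{L^1(B_{7/2})}\le C\inf_{B_1}h_4 .
\]
Thus $H_i(y,r)\le CK_i(y,r)$.

{\em Necessity.} Under (J), Theorem \ref{T:main} for the single operator $\LL_i$ gives $\sup_{B_1}h_3\le C_0\inf_{B_1}h_3$, with $C_0$ independent of $A$. Under statement (a) of Theorem \ref{T:scale}, $C_0$ is also independent of $y$ and $r$. By Lemmas \ref{L:dini} and \ref{L:Lp},
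\begin{align*}
\mathcal N(g)&\le C\|R(g\indi_{B_1})\|_\infty\le C\sup_{B_1}h_3\le CC_0\|h_3\|_{L^{p_0}(B_3)}\\
&\le CC_0\|R(g\indi_{B_3})\|_{p_0}\le CC_0\int_{B_3}g .
\end{align*}
Thus $K_i(y,r)\le CC_0$.
\end{proof}

\begin{remark}{\rm
(a) Assume (D). If $d=1$, then \eqref{e:K} is automatic. In any dimension, the UJS condition of \cite{CM24} gives $J_i(w,A)\le Cr^{-d}\int_{B(y,2r)}J_i(u,A)\,du$ for a.e.\ $w\in B(y,r)$. Hence it makes $K_i$ bounded.

(b) Let $d\ge2$, assume (D), and let $\pi_i(x,\cdot)=\nu$. Suppose that $\nu\neq0$ has compact support in $\R^d\setminus\{0\}$, and that $\nu(B(z,s))$ is comparable to $s^\gamma$ for $z$ in the support and $s\le1$. Then {\em the Harnack inequality holds if and only if $\gamma>d-2$}. Indeed, by Fubini's theorem, \eqref{e:K} says that for a.e.\ $u\notin B(y,5r)$,
\[
\int_{B(u-y,r)}\Gamma\Big(\frac{z-u+x}r\Big)\nu(dz)\le K\nu(B(u-y,3r)).
\]
If $\gamma>d-2$, the left side is at most $Cr^\gamma$. When it is nonzero, the measure on the right is at least $cr^\gamma$. If $\gamma\le d-2$ and $x=y$, the left side tends to infinity as $u-y$ approaches the support, by Fatou's lemma. The surface measure of a sphere centered at the origin is therefore admissible, although it satisfies neither (A4) nor UJS.}
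\end{remark}

\section{Measurable Coefficients}\label{S:meas}

We now drop (A1). As in \cite{CM26}, we assume that for each $i$ a Hunt process solving the martingale problem for $\LL_i$ is given. The process $Y$ is pieced together from these, and the tools of Section \ref{S:form} remain valid. For small $r$, the rescaling at $(x_0,r)$ satisfies the second inequality in \eqref{e:flat}. We first prove the Krylov--Safonov estimate in the form that we need.

\begin{lemma}\label{L:KS}
There are $\delta,\e,C>0$, depending only on $d,\kappa_0$, with the following property. If $\LL$ satisfies the second inequality in \eqref{e:flat} and $v$ is $1$-superharmonic in $B_2$, then
\[
|\{v>h\}\cap B_{3/2}|\le\Big(Ch^{-1}\inf_{B_1}v\Big)^\e,\qquad h>0 .
\]
\end{lemma}

\begin{proof}
Let $I$ be a small cube with $|\{v>h\}\cap I|>\eta|I|$. Rescale so that $I$ is the unit cube centered at $0$ and $v$ is $1$-superharmonic near $\ov B_{2\sqrt d}$. Choose a compact $A\subset\{v>h\}\cap I$ with $|I\setminus A|\le1-\eta$.

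Let $x\in\ov B_{1/4}$ and $\tau=\tau_{B(x,1/4)}$. By \eqref{e:krylov} and \eqref{e:exit}, both $\E_x[\sigma_A\wedge\tau]$ and $\P_x(\tau\le\sigma_A)$ are at most $C(1-\eta)^{1/(2d)}$. Fixing $\eta$ close to $1$, we get $v\ge h/2$ on $\ov B_{1/4}$.

Let $\psi(x)=e^{-\beta|x|^2}-e^{-4d\beta}$. For large $\beta$ and then small $\delta$, we have $\LL\psi\ge\psi$ in $B_{2\sqrt d}\setminus\ov B_{1/4}$. Also $\psi\le1$, and $\psi\le0$ off $B_{2\sqrt d}$. Dynkin's formula up to the exit from this annulus gives $v\ge h\psi/2$. Hence $v\ge2\gamma h$ on the tripled cube $3I$, for a constant $\gamma\in(0,1)$.

Now argue as in Step 2 of Proposition \ref{P:WH}, using the parents of the maximal cubes. They lie in $\{v>\gamma h\}$, and $\{v>h\}$ has density at most $\eta$ in each of them. Hence $\mu(h)\le\eta\,\mu(\gamma h)$ for $h\ge M/\gamma$, which gives $\mu(h)\le C(M/h)^\e$. Chaining cubes as in Step 3 completes the proof.
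\end{proof}

\begin{theorem}\label{T:meas}
Assume {\rm(A2)--(A4)}, with $\alpha$ nonincreasing and
\begin{equation}\label{e:loglog}
\int_0^1\log\log\alpha_r\,dr<\infty .
\end{equation}
Then statement {\rm(b)} of Theorem \ref{T:main} holds.
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{T:main}. The reduction to bounded $f$ and Step 2 are unchanged, and Lemma \ref{L:KS} gives Step 1. It remains to prove that, after rescaling at $(x_0,r)$ for a small fixed $r\le1/4$,
\[
\sup_{B_1}v\le C\sum_{l\in S}\inf_{B_1}f_l,\qquad\text{where }v=\max_{k\in S}f_k .
\]
By Lemma \ref{L:KS} and homogeneity, it suffices to bound $v$ on $B_1$ by a constant, assuming that
\begin{equation}\label{e:norm}
|\{v>h\}\cap B_{3/2}|\le h^{-\e},\qquad h>0 .
\end{equation}

Suppose that $f_k(x)\ge N$ for some $k\in S$, and that $B(x,4s)\subset B_{3/2}$. Let $\tau=\tau_{B(x,s)}$. Choose a compact $F\subset\{v\le N/2\}\cap B(x,s)$ with $|B(x,s)\setminus F|\le CN^{-\e}$. By \eqref{e:exit} and \eqref{e:krylov},
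\[
\P_{x,k}(\tau\le\sigma_F)\le Cs^{-2}\E_{x,k}[\tau\wedge\sigma_F]\le Cs^{-1/2}N^{-\e/(2d)} .
\]
The regime stays in $S$ up to time $\tau$. Let $\phi=f\indi_{B(x,4s)^c}$. For $l\in S$, (A4), \eqref{e:super}, \eqref{e:levy} and \eqref{e:exit} give
\[
s^2\sup_{B(x,s)}J\phi(\cdot,l)\le\alpha_{4rs}\,s^2\inf_{B(x,2s)}J\phi(\cdot,l)\le C\alpha_{4rs}\inf_{B(x,s)}f_l\le C\alpha_{4rs}\,s^{-d/\e},
\]
where the last step uses \eqref{e:norm}. By \eqref{e:levy} and \eqref{e:krylov}, $\E_{x,k}\phi(Y_\tau)\le C\alpha_{4rs}s^{-d/\e}$. The identity $f_k(x)=\E_{x,k}f(Y_{\tau\wedge\sigma_F})$ now yields
\[
N\le\frac N2+Cs^{-1/2}N^{-\e/(2d)}\sup_{B(x,4s)}v+C\alpha_{4rs}\,s^{-d/\e}.
\]
Put $\theta=\e/(4d)$ and $\Psi(s)=C_*\alpha_{4rs}s^{-2d/\e}$, with $C_*$ large. If $\Psi(s)\le N$, the last term is at most $N/4$ and the coefficient of the supremum is at most $N^{-\theta}/8$. Thus
\begin{equation}\label{e:grow}
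v(x)\ge N\ge\Psi(s)\quad\Longrightarrow\quad\sup_{B(x,4s)}v\ge2N^{1+\theta}.
\end{equation}

For large $N_0$, let $N_n=N_0^{(1+\theta)^n}$ and $s_n=2\inf\{s:\Psi(s)\le N_n\}$. Then $\Psi(s_n)\le N_n$, and
\[
\sum_{n\ge0}s_n=2\int_0^1\#\{n:N_n<\Psi(s)\}\,ds\le C\int_{\{\Psi>N_0\}}\big(1+\log\log\Psi(s)\big)\,ds .
\]
By \eqref{e:loglog}, we can fix $N_0$ so that $4\sum s_n<1/2$. Suppose $v(z_0)\ge N_0$ for some $z_0\in B_1$. Then \eqref{e:grow} produces points $z_{n+1}\in B(z_n,4s_n)\subset B_{3/2}$ with $v(z_{n+1})\ge N_{n+1}$. This contradicts the boundedness of $f$. Hence $v<N_0$ on $B_1$.
\end{proof}

Condition \eqref{e:loglog} allows $\alpha_r=\exp\exp(r^{-\beta})$ for every $\beta<1$. The next theorem shows that it is optimal, even for a single regime. The added power of $r$ has no effect on \eqref{e:loglog}.

\begin{theorem}\label{T:counter}
Let $d\ge2$, and let $\alpha:(0,1]\to[e,\infty)$ be nonincreasing with $\int_0^1\log\log\alpha_r\,dr=\infty$. There is an operator $\LL$ with measurable coefficients that satisfies {\rm(A2)}, {\rm(A3)}, and {\rm(A4)} with constants $C(\alpha_r+r^{-20d})$, and for which the Harnack inequality fails for $D=B_1$ and $\K=\ov B_{1/2}$.
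\end{theorem}

\begin{proof}
We build chains of ever higher peaks, each peak sustained by jumps into the next one.

{\em Step 1: the chains.} Let $w_k=2^{-10^k}$, $s_k=w_k^{1/2}$, and $t_k=\sup\{r\le1:\alpha_r\ge w_{k+1}^{-d}\}$. Then
\[
\sum_kt_k=\int_0^1\#\{k:w_{k+1}^{-d}\le\alpha_r\}\,dr=\infty,
\]
because the integrand is at least $c\log\log\alpha_r-C$. Put $\rho_k=t_k/8+4s_k$. We choose disjoint blocks of indices $[k_n,l_n]$, $n\ge1$, successively. Take $k_n$ so large that $s_{k_n}<2^{-n-5}$. Set $x_{k_n}=2^{-n-1}e_2$ and $x_{k+1}=x_k+\rho_ke_1$, and stop at the first index $l_n$ with $|x_{l_n}|\ge2$. The balls $B(x_k,2s_k)$, over all blocks, are disjoint and miss the point $y=-e_2/2$. Call $k$ {\em active} if $k_n\le k<l_n$ for some $n$.

{\em Step 2: the peaks.} Define $\psi_k$ on $[0,\infty)$ by $\psi_k(\infty)=0$ and
\[
-\psi_k'(t)=w_k^{-9/4}\times\begin{cases}w_{k+1}^{-3/2}\,t,&t\le w_{k+1},\\ t^{-1/2},&w_{k+1}\le t\le w_k,\\ w_k^{d+9/2}\,t^{-d-5},&t\ge w_k.\end{cases}
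\]
Let $\phi_k(x)=\psi_k(|x-x_k|)\chi(|x-x_k|/s_k)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\phi_k\in W^{2,\infty}$, and direct computation shows the following.
\begin{itemize}
\item $\phi_k$ is comparable to $w_k^{-7/4}$ on $B(x_k,w_k)$, and $\|\phi_k\|_1\le Cw_k^{d-7/4}$.
\item $\Delta\phi_k=-M_k$ on the core $E_k=B(x_k,w_{k+1})$, where $M_k=d\,w_k^{-9/4}w_{k+1}^{-3/2}$.
\item For $w_{k+1}<t<s_k$ with $t\neq w_k$, $\psi_k''(t)$ is comparable to $|\psi_k'(t)|/t$, and $\psi_k\le C\psi_k''$.
\item $|\phi_k|+|\nabla^2\phi_k|\le C$ off $B(x_k,s_k)$.
\end{itemize}

{\em Step 3: the jumps.} For active $k$ let $E_k'=B(x_{k+1},w_{k+1})$, and define $c_k$ by
\[
\frac{c_k}{|E_k'|}\int_{E_k'}\phi_{k+1}=M_k .
\]
Then $c_k\le Cw_k^{-9/4}w_{k+1}^{1/4}=Cw_k^{1/4}$. Take the jump density
\[
J(x,z)=e^{-|x-z|}+\sum_{k\text{ active}}\frac{c_k}{|E_k'|}\indi_{E_k}(x)\indi_{E_k'}(z).
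\]
The total jump rate $\lambda(x)$ is bounded. Condition (A3) holds with a finite $\Pi$, since the $k$th term is dominated by a measure of mass $2^dc_k$.

To check (A4), suppose that the $k$th term is nonzero at some $x\in B(x_0,r/2)$ and $z\notin B(x_0,r)$. Then $r<4\rho_k$, so $r<t_k$ or $r<32s_k$. In either case $w_{k+1}^{-d}\le\alpha_r+Cr^{-20d}$. For every $x'\in B(x_0,r/2)$ we have $J(x',z)\ge e^{-|x'-z|}\ge c$. The first term of $J$ changes by a factor of at most $e$ between $x$ and $x'$. This proves (A4).

{\em Step 4: the operator.} Let the drift cancel the compensator, so that
\[
\LL u(x)=\sum_{i,j}a_{ij}(x)\partial_{ij}u(x)+\int\big(u(z)-u(x)\big)J(x,z)\,dz .
\]
For active $k$, take $a=(1-\lambda\phi_k/M_k)I$ on $E_k$. On $B(x_k,s_k)\setminus E_k$, let $a$ have tangential eigenvalues $1$ and radial eigenvalue
\[
\frac{(d-1)|\psi_k'(t)|/t+\lambda(x)\psi_k(t)}{\psi_k''(t)},\qquad t=|x-x_k| .
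\]
Elsewhere, including the spheres where $\psi_k''$ is undefined, take $a=I$. By Step 2, (A2) holds if $k_1$ is large. For active $k$ we have
\begin{equation}\label{e:cancel}
\sum_{i,j}a_{ij}\partial_{ij}\phi_k-\lambda\phi_k+M_k\indi_{E_k}=0\quad\text{a.e.\ in }B(x_k,s_k).
\end{equation}
An associated process exists: add jumps, at the bounded rate $\lambda$, to a strong Markov diffusion for $a$ \cite{Kry73}. The next step applies to any associated process.

{\em Step 5: failure.} Let $u_n=\sum_{k=k_n}^{l_n}\phi_k$. The jumps from $E_k$ to $E_k'$ contribute $M_k\indi_{E_k}$ to $\int u_n(z)J(\cdot,z)\,dz$ if $k_n\le k<l_n$, and nothing otherwise. The term $e^{-|x-z|}$ contributes at most $\sum_k\|\phi_k\|_1\le C$. The last peak $\phi_{l_n}$ vanishes in $B_1$. By \eqref{e:cancel} and Step 2, $|\LL u_n|\le C$ a.e.\ in $B_1$, uniformly in $n$.

The functions $h_n(x)=\E_xu_n(X_{\tau_{B_1}})$ are bounded, nonnegative and harmonic in $B_1$. By \eqref{e:dynkin} and \eqref{e:krylov}, $|h_n-u_n|\le C$ in $B_1$. Hence $h_n(y)\le C$, while $h_n(x_{k_n})\ge cw_{k_n}^{-7/4}-C\to\infty$. Both $y$ and $x_{k_n}$ lie in $\K$.
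\end{proof}

\section{Further Remarks}\label{S:rem}

The operator in Theorem \ref{T:counter} satisfies (J), by Remark \ref{R:A4}. So the equivalence in Theorem \ref{T:main} depends on the continuity of $a$. For measurable $a$ we have identified the optimal growth in (A4), but we have not characterized the individual operators that satisfy the Harnack inequality.

For continuous $a$ without (D), our criterion is stated through the exit distributions of the separate regimes. We have reduced it to a condition on the jump kernels alone only under (D). Parabolic inequalities and infinitely many regimes have not been considered.

\end{document}
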